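\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\bf P}}
\newcommand{\NP}{{\bf NP}}
\newcommand{\coNP}{{\bf coNP}}
\newcommand{\sP}{{\bf \#P}}

\begin{document}

\title{The Possible Complexities of Polyomino Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For the sets of polyominoes classified so far, tiling a given finite
region is either in $\PP$ or $\NP$-complete.  We show that this is not
a general law.  For simply-connected regions we find all the
possibilities: up to polynomial-time equivalence, tiling problems are
exactly the problems of extending a given prefix to a witness of an
$\NP$ predicate.  In particular, some set of tiles is equivalent to
Graph Isomorphism.  For arbitrary regions we obtain every such problem
with polynomially many witnesses, so some set of tiles is equivalent to
factoring integers.  In both settings, unless $\PP = \NP$, there are
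sets of tiles whose problem is neither in $\PP$ nor $\NP$-complete, and
no algorithm can tell the easy sets from the hard ones.
\end{abstract}

\section{Introduction}

Given a few shapes and an unlimited supply of each, how hard is it to
decide whether they can fill a given finite region?  A tiling is easy
to check, so this question always lies in $\NP$, unlike its undecidable
cousin for the whole plane \cite{berger,robinson}.  Beyond that, the
answer depends on the shapes.  For dominoes it is a matching problem,
while tiles that imitate a Turing machine make it $\NP$-complete
\cite{lewis}.

Much work has gone into locating the border between these extremes.
Beauquier, Nivat, R\'emila and Robson \cite{bnrr} proved
$\NP$-completeness for a horizontal and a vertical bar of lengths at
least 2, unless both are dominoes.  Moore and Robson \cite{mr} did the
same for the right tromino, and asked which other sets of tiles are
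hard and which are easy.  Horiyama et al.\ \cite{horiyama} settled the
counting problems for trominoes, and the MIT Hardness Group \cite{mit}
recently classified each of the tetrominoes.  Simply-connected regions
can be easier: there are polynomial-time algorithms for two bars
\cite{kenyon} and for two rectangles \cite{remila}, although Pak and
Yang \cite{pakyang} found a set of rectangles that remains
$\NP$-complete.

As far as we know, every case that has been settled is in $\PP$ or is
$\NP$-complete.  For constraint satisfaction with a fixed list of
relations, such a dichotomy is a theorem
\cite{schaefer,bulatov,zhuk}.  It also holds for planar Boolean
constraints \cite{kkr}, and for large classes of the orientation
problems on which tiling reductions are based \cite{mit}.  It is
natural to hope for a similar criterion for tiles.

In this paper we show that there is none unless $\PP = \NP$, and we
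describe what happens instead.  By a {\em predicate} we mean a
polynomial-time test $V(x,w)$, where the length $n \ge 1$ of $w$ is a
fixed polynomial in the length of $x$.  If $V(x,w)$ holds we call $w$ a
{\em witness} for $x$.  The {\em prefix problem} of $V$ asks, given $x$
and $u$, whether some witness for $x$ begins with $u$.  This is the
usual way of turning a search for a witness into a yes-or-no question.
Two problems are {\em equivalent} if each can be solved in polynomial
time with an oracle for the other.

For simply-connected regions our answer is complete.  Every prefix
problem is equivalent to tiling simply-connected regions with some
finite set of polyominoes, and every such tiling problem is equivalent
to a prefix problem.  For arbitrary regions, we realize the prefix
problem of every predicate with polynomially many witnesses, of which
factoring is an example.  For both kinds of region we then show that,
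if $\PP \ne \NP$, some set of tiles has intermediate complexity, and
the classification of sets of tiles is undecidable.

If the region is promised to be a rectangle with the input along its
top edge, the classical simulation of Turing machines already turns any
$\NP$ language into a tiling problem.  The difficulty is that we have
no such promise.  A region can be any piece of a computation, genuine
or not, with any values imposed on its boundary, and such pieces can be
$\NP$-hard to tile even when the machine does something trivial.  Our
main idea is to spread each undetermined bit over a large area, so that
a region which damages that area must reveal the bit.

We use several familiar tools: Golomb's encoding of colors by bumps
\cite{golomb}, deterministic tile sets \cite{kari}, blocks of tiles
that compute their own role as in \cite{drs}, and Ladner's
diagonalization \cite{ladner}.  Dichotomies are known to fail for
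several extensions of constraint satisfaction \cite{fv,bg}.  The
closest undecidability result we know of is that of Beauquier and Nivat
\cite{bn}, on whether a set of polyominoes can tile some region in two
different ways.

We close by explaining why prefix problems are the right notion, and by
listing some questions that remain.

\section{Building constraint grids with tiles}
\label{sec:grids}

A {\em region} is a finite set of cells of the square lattice.  It is
{\em simply-connected} if it and its complement are both connected
through edges.  Our tiles are simply-connected polyominoes, and
rotations are allowed.  By listing the rotated copies separately we get
the same results for translations alone.

It will be convenient to design constraint systems rather than tiles.
Let $\Sigma = \{0,1\}^3$, and write $0$ for its all-zero element.  A
{\em grid} is a square array of {\em nodes}.  Each node has four {\em
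wires}, one on each side, and adjacent nodes share the wire between
them.  Each node also has a relation $\rho \subseteq \Sigma^4$, listing
the values it allows on its wires.  A {\em solution} assigns values to
the wires so that every node is satisfied and the wires leaving the
array are $0$.

A {\em fragment} of a grid is a set $F$ of its nodes, together with an
arbitrary prescribed value on each wire leaving $F$.  A solution of the
fragment assigns values to the wires inside $F$ so that the nodes of
$F$ are satisfied.  We call a set of nodes, or of lattice sites, {\em
hole-free} if every cycle of adjacent members surrounds only members.

In this section we prove the following, on which all our results rest.

\medskip
\noindent
{\bf Simulation.} {\em Suppose a grid $G_x$ can be computed from each
binary string $x$ in polynomial time.  From a program that does this we
can compute a finite set of polyominoes with two properties.
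\begin{enumerate}
\item[(a)] Given $x$, we can construct in polynomial time a
simply-connected region whose tilings correspond one-to-one with the
solutions of $G_x$.
\item[(b)] Given any region $R$, we can in polynomial time either
conclude that it has no tiling, or produce a list of strings $x$, each
with a fragment of $G_x$, such that the tilings of $R$ correspond
one-to-one with the ways of solving all these fragments independently.
If $R$ is simply-connected, the fragments are hole-free.
\end{enumerate}}

\subsection{From Wang tiles to polyominoes}
\label{sec:shapes}

A Wang tile is a unit square with colored edges, which may not be
rotated, and adjacent tiles must agree on their common edge.  A {\em
boundary problem} asks us to tile a finite connected set $S$ of sites,
given a color for each edge on the boundary of $S$.  We first convert
any finite set of Wang tiles into polyominoes in such a way that every
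region, however it was made, can be read as a list of boundary
problems.

A {\em label} is a pair consisting of a compass direction and a color.
The opposite label $\overline{\lambda}$ of $\lambda$ has the opposite
direction and the same color.  Number the labels $1,\ldots,k$, and let
$W = 3k+2$ and $M = 7W$.

Start with an $M \times M$ square, with columns numbered from $0$.  On
its top side add a {\em tab} of height 2 in columns $2W,\ldots,3W-1$,
and cut a {\em notch} of depth 2 in columns $4W,\ldots,5W-1$.  Repeat
this on the other three sides by quarter turns about the center.  The
square with its notches removed is the {\em body}.  In the outer row of
each tab and the deepest row of each notch, count the cells starting
from the end farther from the middle of the side.  We call cells
$3,6,\ldots,3k$ the {\em slots} numbered $1,2,\ldots,k$.  The {\em
core} consists of the body and the tabs, without the slots.  It is
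unchanged by a quarter turn.

Two cores are {\em mates} if they are offset by exactly $M$,
horizontally or vertically.  In that case a tab of each lies in a notch
of the other, and slots with equal numbers coincide.

For each Wang tile we make one polyomino.  It consists of the core
together with, on a side whose label is $\lambda$, every slot of the
tab except number $\lambda$, and slot $\overline{\lambda}$ of the
notch.  Two polyominoes whose cores are mates avoid overlapping exactly
when their facing labels are opposite, and then they fill all the slots
between them.

The slots are protected in the following sense.  {\em If two cores $X$
and $Y$ are disjoint, and a slot $c$ of $X$ is a cell or a slot of $Y$,
then $X$ and $Y$ are mates and $c$ is a slot of both.}  To see this we
may assume that $c$ is on the top side of $X$.

Suppose first that $c$ is in the tab.  Its left, right and lower
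neighbors are in $X$, so at most one neighbor is in $Y$.  Every cell of
a core, and every slot in one of its tabs, has at least two neighbors
in that core.  Hence $c$ is a slot in a notch of $Y$, and this notch
opens downward.  Its mouth is a gap of width $W$ in the row below $c$.
The inner row of the tab of $X$ has length $W$ and meets this gap, so
it fills the gap exactly.  Thus $X$ and $Y$ are mates.

Now suppose that $c$ is in the notch.  Each cell of the body of $Y$
lies in a horizontal run of more than $W$ such cells, so none of them
is in the notch of $X$.  The only cell within two steps of $c$ in a
straight line that is neither in this notch nor in $X$ is the cell two
steps above $c$.  But every cell or slot of $Y$ is within two steps of
the body of $Y$ in a straight line, and only the outer rows of its tabs
require two steps.  Hence $c$ is in the outer row of a tab of $Y$ that
points downward.  The inner row of that tab fills the mouth of the
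notch, and again $X$ and $Y$ are mates.

We can now read a region.  Suppose $R$ is a union of disjoint cores and
some of their slots, as every tileable region is.  Order the cells from
top to bottom, and from left to right within a row.  The first cell of
a core precedes all of its slots.  Therefore the first cell of $R$ is
the first cell of one of the cores, and this tells us where that core
is.  Delete this core and all its slots.  Since the slots are
protected, no cell of another core is lost, and we can repeat.  Thus
$R$ determines its cores.  We can run this procedure on any region,
rejecting if it ever calls for a core that is not contained in what
remains.

Group the cores into {\em clusters} connected by mates.  Each cluster
occupies a connected set $S$ of sites in a lattice of spacing $M$.
Different clusters share no slots, so they are tiled independently.
All the slots between mates must be in $R$.  On a side with no mate,
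the slots in $R$ must be exactly those of the tile placed there, so
they spell out its label.  Since labels include directions, all the
tiles of a cluster are rotated by the same angle, which we can read
from any side with no mate.  We reject if any of these readings is
inconsistent.  Otherwise, after undoing the rotation, each cluster is a
boundary problem, and its tilings correspond one-to-one with those by
Wang tiles.

If $R$ is simply-connected and passes these tests, then each $S$ is
hole-free.  For otherwise some cycle in $S$ surrounds a missing site
adjacent to a site of $S$.  The notch facing that missing site has a
slot that is not in $R$.  This slot is surrounded by the path of cells
joining the centers of the cores on the cycle, so $R$ has a hole.

Conversely, any boundary problem gives a region.  We place a core at
each site, include all the slots between mates, and spell the given
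labels on the remaining sides.  If $S$ is a square, this region is
simply-connected.

\subsection{Blocks}
\label{sec:blocks}

We next design Wang tiles that represent each node of $G_x$ by a large
square block.  The block reads its own address and computes which
relation it should enforce.

An {\em address} is a word whose letters are triples
$(\sigma,\mu,\nu)$, where $\sigma$ is $0$, $1$ or blank, and $\mu$ and
$\nu$ are bits.  We use a one-tape Turing machine that starts on the
first letter and never moves to the left of it.  It reads the
$\sigma$'s up to the first blank, calls the result $x$, and computes
$G_x$, whose side we denote $m$.  It checks that among the first $m$
letters exactly one has $\mu = 1$, say the $i$th, and exactly one has
$\nu = 1$, say the $j$th.  It then halts in a state that names the
relation in row $i$ and column $j$ of $G_x$, and we say that the
address is $(x,i,j)$.  If the check fails it runs forever.  When it
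halts, it does so in time polynomial in $|x|$.

Our Wang tiles are all the combinations of the following four layers.
Each edge color has one component for each layer.

\begin{enumerate}
\item {\em Walls.}  Each edge of a tile either is a wall or is not.
The color of an edge records whether it is a wall, and which of the
tile's two edges perpendicular to it are walls.  Thus tiles adjacent in
a column agree about their west and east walls, and tiles adjacent in a
row agree about their north and south walls.

\item {\em Addresses.}  Each edge carries a letter, and an edge that is
not a wall may also carry a {\em signal} consisting of two bits.  A
tile is {\em diagonal} if its north and west edges are both walls, or
if it receives a signal from the north.

A tile that is not diagonal copies its north letter to the south and
its west letter to the east.  If it receives a signal from the west, it
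passes that signal to the south.

A diagonal tile must have the same letter $(\sigma,\mu,\nu)$ on its
north and west edges, and no signal from the west.  Let $(\mu',\nu')$
be the signal it receives, or $(0,0)$ if there is none.  Its south
letter is $(\sigma,\mu',\nu)$ and its east letter is
$(\sigma,\mu,\nu')$.  Its east and south edges must be both walls or
both not, and in the latter case it sends the signal $(\mu,\nu)$ to the
east.  There are no other signals.

\item {\em Computation.}  Each tile holds one square of the machine's
tape, possibly with the head and its state.  If the north edge is a
wall, this square contains the letter on that edge, and it has the head
in its initial state exactly when the west edge is also a wall.
Otherwise its contents are written on the north edge.

A west or east edge that is not a wall shows the contents on both sides
of it.  A south edge that is not a wall shows the tile's contents one
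step later.  These are computed from the tile and its two neighbors,
treating a wall as a neighbor with no head.  A halted head stays where
it is, and for triples that cannot occur in a run we fix the result
arbitrarily.  A tile whose south edge is a wall may not hold a head
that is still running.

\item {\em Paint.}  Each tile has a {\em paint} in $\Sigma^4$, with one
component for each direction.  An edge that is not a wall shows the
whole paint, while a wall shows only the component for its own
direction.  If the tile holds a halted head, the paint must belong to
the relation named by its state.
\end{enumerate}

In any boundary problem, the first three layers are forced and can be
computed row by row.  The north edges of a row are either on the
boundary or were computed along with the previous row.  The walls and
addresses then follow from left to right, as do the contents of each
tape square.  These give the remaining edges of the third layer.  If
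the result violates a rule or a boundary color there is no tiling.
Otherwise only the paint remains to be chosen.

\subsection{The reduction}

We now prove property (b).  By Section~\ref{sec:shapes} it suffices to
treat one boundary problem, on a set $S$ that is hole-free if the
region was simply-connected.  We may assume that the first three layers
have been computed without conflict.

Divide $S$ into {\em rooms}, the classes of sites connected through
edges that are not walls.  The paint is constant in each room.  Call a
room {\em broken} if one of its edges on the boundary of $S$ is not a
wall.  The color of that edge shows the paint, so the paint of every
broken room is known.  We call the other rooms {\em blocks}.

Every block is a rectangle.  Starting from any of its sites we can walk
west and east until we meet walls, and the tiles of this row agree
about their north walls.  If these are absent, the sites above them all
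belong to $S$ and form a row with the same west and east walls.  We
continue in this way to the north, and likewise to the south.

The signal in a block can start only in its northwest corner.  It marks
the diagonal, which must reach the east and south walls together.
Hence the block is a square, say of side $N$.  By the second layer, its
north and west walls carry the same word.  Its south wall carries this
word with the $\mu$'s shifted forward by one place, and its east wall
carries it with the $\nu$'s shifted forward by one place.

The $N$ rows of the block hold the first $N$ configurations of the
machine on this word.  The head cannot leave the block in $N-1$ steps,
and by the last row it must have halted.  So the block has an address
$(x,i,j)$ with $|x| < N$.  The only restriction that its own tiles
place on its paint is the relation of node $(i,j)$ of $G_x$.

Suppose two blocks meet along an edge.  Since the tiles on the two
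sides agree about the perpendicular walls, the blocks share a whole
side, and so have the same size.  Comparing the words on that side, we
see that a block east of $(x,i,j)$ has address $(x,i,j+1)$, and a block
south of it has address $(x,i+1,j)$.  Therefore a maximal connected
group of blocks has a single $x$ and a single $N$.  It is a copy,
magnified $N$ times, of a set $F$ of nodes of $G_x$.

Two adjacent blocks must agree on the component of their paint that is
shown on the wall between them, just as two nodes agree on a wire.  On
any other side of a block, each edge either lies on the boundary of $S$
or leads to a broken room, and so prescribes the value of that wire.
We check that these prescriptions agree, along with all the other
conditions that involve only known paint.  What is left is one fragment
for each group of blocks, and these fragments are independent.

Finally, suppose that $S$ is hole-free, and that a cycle of blocks in
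one group surrounds an $N \times N$ square aligned with them.  All the
sites surrounded by the cycle are in $S$.  Following the rows and
columns of this square out to the cycle, we find that its walls are
exactly its four sides.  Thus every surrounded square is a block, and
belongs to the same group.  So $F$ is hole-free, which proves (b).

For (a), let $G_x$ have side $m$, and choose $N$, polynomial in $|x|$,
larger than $m$, $|x|$ and the running time of the machine.  Arrange
$m^2$ blocks of side $N$ in a square.  Give block $(i,j)$ the word that
spells $x$ followed by blanks, with $\mu = 1$ only in position $i$ and
$\nu = 1$ only in position $j$.  This satisfies the first three layers.
Take its outer edges as the boundary colors, with $0$ in the fourth
layer.  The first three layers are then forced, and the choices of
paint are exactly the solutions of $G_x$.  The corresponding region is
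simply-connected, and this completes the proof of the Simulation.

\section{Simply-connected regions}
\label{sec:simple}

We now determine the possible complexities when the region has no
holes.  {\em For every predicate $V$ there is a finite set of
polyominoes for which tiling simply-connected regions is equivalent to
the prefix problem of $V$.  Conversely, for every finite set of
polyominoes this tiling problem is equivalent to the prefix problem of
some predicate.}

\subsection{Circuits}
\label{sec:circuits}

Given $x$ and $u$, we can construct in polynomial time a Boolean
circuit that accepts $w$ exactly when $V(x,w)$ holds and $w$ begins
with $u$.  Number its gates $1,\ldots,s$ so that the first $n$ are the
bits of $w$, each later gate is the NAND of two earlier ones, and the
last is the output.

We lay this circuit out on an $s \times s$ array of nodes.  Column $g$
carries the value of gate $g$ down to the bottom row.  It starts at the
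top of the array if $g \le n$, and at the diagonal otherwise.  For
$g > n$, row $g$ carries a pair of bits from the left side to the
diagonal.  They start at zero, and each is overwritten where the row
crosses the column of the corresponding argument of gate $g$.  The node
on the diagonal computes their NAND, and the last such node accepts
only the value 1.  All unused wires are required to be $0$.

At every node, the north and west wires determine the south and east
wires.  So in any fragment, once we know the values on the first $n$
columns, we can compute all the others.

\subsection{Rings}

To prevent a region from tampering with this circuit while its inputs
are still unknown, we surround it with $n$ concentric square {\em
rings} of nodes, ring 1 being the outermost.  Each node of ring $i$
requires its two wires along the ring to carry the same bit $w_i$.  A
{\em spoke} copies $w_i$ from the top side of ring $i$ straight down,
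across the inner rings, into column $i$ of the circuit.  All other
wires at the rings are required to be $0$.

This is our grid for the string encoding $(x,u)$.  Here and below, a
string of the wrong form is given a grid consisting of one node with
the empty relation.  The solutions of our grid are the witnesses for
$x$ that begin with $u$.  Thus by (a) the prefix problem reduces to
tiling simply-connected regions.

For the other direction, by (b) we need only solve a hole-free fragment
$F$.  If ring $i$ is not wholly in $F$, then each of its arcs in $F$
ends at a wire that leaves $F$ along the ring, so the bit on that arc
is prescribed.  Each piece of spoke $i$ in $F$ begins either at such an
arc or at a wire entering $F$, so its bit is known as well.  If no ring
is wholly in $F$, we can therefore compute every wire and simply check
the result.

Otherwise let ring $r$ be the outermost one wholly in $F$.  Since $F$
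is hole-free, it contains all the rings inside ring $r$ and the entire
circuit.  All the wires outside ring $r$ are known, as are spokes
$1,\ldots,r-1$, and we check that they are consistent.  These spokes
deliver a known word $u'$ of length $r-1$ to the circuit.  The bits of
rings $r,\ldots,n$ are free, and they affect nothing outside ring $r$.
So the solutions of the fragment are the witnesses for $x$ that begin
with both $u$ and $u'$.  There are none unless one of these words
extends the other, and in that case a single query to the prefix
problem decides whether one exists.  This proves the equivalence.

Both reductions keep track of the number of solutions.  Hence counting
the tilings of simply-connected regions is equivalent to counting the
witnesses with a given prefix.

As an example, let $x$ be a pair of graphs and let $w$ list the images
of the vertices under an isomorphism.  A prefix fixes the images of the
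first few vertices and restricts the image of the next, for which we
can try each possibility.  Isomorphism with some prescribed images
reduces to Graph Isomorphism by attaching distinctive subgraphs to
those vertices \cite{kst}.  So there is a set of polyominoes for which
tiling simply-connected regions is equivalent to Graph Isomorphism.

\subsection{The converse}
\label{sec:converse}

Now take any finite set of polyominoes, and name each of their
orientations by a string of $b$ bits.  We describe a tiling by listing
its tiles, each placed so that its first cell covers the first cell not
yet covered, and we pad the list with zeros to a standard length.  Let
$V(R,w)$ say that $R$ is simply-connected and $w$ describes a tiling of
it.  The tiling problem is the prefix problem of $V$ with the empty
prefix.

To test any other prefix, we try the at most $2^b$ ways to complete its
last name, and remove the listed tiles from $R$.  When a tile is
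removed, the cell above its first cell is already outside the region.
Thus the complement stays connected, and each connected component of
what remains is simply-connected.  We then ask whether each of these
components can be tiled.  So the two problems are equivalent.

\section{Regions with holes}
\label{sec:holes}

Rings give no protection against a region with holes, which can remove
a node in the middle of the circuit without touching any of them.  We
can defend against this too, at the price of an assumption on $V$.
{\em Suppose that the number of witnesses for $x$ is at most a
polynomial in $|x|$.  Then there is a finite set of polyominoes for
which tiling arbitrary regions and tiling simply-connected regions are
both equivalent to the prefix problem of $V$.}

We make $n$ copies of the circuit of Section~\ref{sec:circuits}, which
we call {\em bands}, and stack them vertically.  Each of the first $n$
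columns now carries one bit of $w$ through all the bands.  This bit
begins at the top node of the first band, which may choose either
value, and ends at the bottom node of the last band.

In addition, every wire joining two nodes of the same band carries an
extra bit, its {\em tint}.  Each node requires the tints on its wires
within the band to be equal.  In band $i$, the nodes of column $i$ also
require the tint to equal the bit on that column.  Thus the whole of
band $i$ is tinted with $w_i$.  No wire needs more than three bits, and
we complete the array to a square with nodes whose wires must all be
$0$.  The solutions are again the witnesses for $x$ that begin with
$u$, so by (a) the prefix problem reduces to tiling simply-connected
regions.

Now consider any fragment $F$.  Call one of the first $n$ columns {\em
whole} if all its nodes are in $F$.  If a column is not whole, each of
its pieces in $F$ ends at a wire along the column that leaves $F$, so
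the bit on that piece is prescribed.  Similarly, if a band is not
contained in $F$, each of its connected pieces in $F$ has a wire within
the band that leaves $F$, so the tint of that piece is prescribed.
Therefore, once we know the bits on the whole columns, we can compute
every wire of the fragment and check the result.  There are two cases.

If no band is contained in $F$, then for each whole column $i$ we can
read its bit from the tint of the piece of band $i$ that it passes
through.  In this case we do not need the oracle at all.

If some band is contained in $F$, then in any solution the $n$ bits
passing through that band form a witness for $x$.  This witness
includes the bits of all the whole columns.  Using the oracle to search
the tree of prefixes, we can list all the witnesses in polynomial time,
and we try each in turn.

So every fragment can be solved with an oracle for the prefix problem,
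and by (b) so can the tiling problem for every region.  This completes
the proof.

For instance, let $w$ list the prime factors of the integer $x \ge 2$
in increasing order, with multiplicity, in a fixed format.  This can be
checked in polynomial time \cite{aks}.  The witness is unique, and the
prefix problem is equivalent to finding it.  Thus {\em there is a
finite set of polyominoes for which deciding whether a region can be
tiled is equivalent to factoring.}  This tiling problem lies in
$\NP \cap \coNP$, and a quantum computer can solve it in polynomial
time \cite{shor}.

\section{Intermediate and undecidable cases}
\label{sec:ladner}

The examples above escape the dichotomy only if the usual beliefs about
factoring or Graph Isomorphism are correct.  We now show that the
weakest possible assumption is enough.  {\em If $\PP \ne \NP$, there is
a finite set of polyominoes whose tiling problem is neither in $\PP$
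nor $\NP$-hard, both for arbitrary regions and for simply-connected
ones.}

Encode a grid by listing the truth tables of its relations, so that the
length of the code depends only on the side of the grid.  Let $Z$ be
the set of codes of grids that have a solution.  It is $\NP$-complete,
since we can use the layout of Section~\ref{sec:circuits} for any
circuit, letting the top node of each input column choose its bit.

Any fragment can be rewritten as a whole grid with the same side.  We
restrict each node of $F$ to the prescribed values on its wires that
leave $F$, and then replace those values by $0$ in its relation.  We
give each node outside $F$ the relation that allows only $0$'s.

Let $D$ be a set of integers such that $\ell \in D$ can be decided in
time polynomial in $\ell$, and let $Z_D$ consist of the strings in $Z$
whose length is in $D$.  Let $G_x$ be the grid encoded by $x$ if
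$|x| \in D$, and one node with the empty relation otherwise.  By (a),
$Z_D$ reduces to tiling simply-connected regions with the resulting
tiles.  Since rewriting a fragment preserves the length of the code,
(b) reduces tiling arbitrary regions to $Z_D$.  So both tiling problems
are equivalent to $Z_D$.

It remains to choose $D$, which we do as Ladner did \cite{ladner}.  Let
$A_0, A_1, \ldots$ list the oracle machines with polynomial clocks.  We
define a function $g$ with $g(0) = 0$, and put $\ell$ in $D$ when
$g(\ell)$ is even.  To find $g(\ell+1)$, we spend $\ell$ steps
searching through the strings in order, deciding $Z$ by brute force.
If $g(\ell) = 2i$, we look for a string on which $A_i$ with the empty
oracle disagrees with $Z_D$.  If $g(\ell) = 2i+1$, we look for one on
which $A_i$ with oracle $Z_D$ disagrees with $Z$.  We set
$g(\ell+1) = g(\ell)+1$ if we find one, and $g(\ell+1) = g(\ell)$
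otherwise.  The search involves only strings of length at most $\ell$,
so $g$ is well defined and computable in time polynomial in $\ell$.

If $g$ stalls at $2i$, then $A_i$ decides $Z_D$, which differs from $Z$
on only finitely many strings.  If it stalls at $2i+1$, then $Z_D$ is
finite and $A_i$ decides $Z$ with its help.  In either case
$\PP = \NP$.  Otherwise every search eventually succeeds, so $Z_D$ is
not in $\PP$ and $Z$ does not reduce to it.  This proves our claim.

We can also aim for a particular running time.  Let $x$ consist of a
delimited code of a grid followed by padding, and let $G_x$ be that
grid provided its side is at most $(\log_2 |x|)^2$.  By (b), and by
solving each fragment row by row, we can decide whether a region of
area $a$ can be tiled in time $a^{O(\log a)}$.  On the other hand, a
3-SAT formula with $t$ variables and $O(t)$ clauses gives a grid of
side $O(t)$.  After padding, (a) turns this into a simply-connected
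region of area $2^{O(\sqrt{t})}$.  So under the Exponential Time
Hypothesis \cite{ipz}, time $a^{o(\log a)}$ does not suffice for these
tiles.

Finally, given a Turing machine, let $D$ be the set of $\ell$ such that
it halts on the blank tape within $\ell$ steps.  We can compute the
tiles for this $D$ from the machine.  If it halts, $Z_D$ differs from
$Z$ on finitely many strings, and both tiling problems are
$\NP$-complete.  Since (a) preserves the number of solutions, counting
the tilings is then $\sP$-complete.  If it never halts, $Z_D$ is empty,
and by (b) we can decide and count in polynomial time.  Therefore {\em
unless $\PP = \NP$, no algorithm can determine whether a given set of
polyominoes has a tiling problem in $\PP$ or an $\NP$-complete one,
even if we are promised that one of these is the case.}  This holds for
arbitrary regions and for simply-connected ones.

\section{Discussion}

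We have shown that tiling simply-connected regions with a fixed set of
polyominoes can be exactly as hard as any prefix problem, and that
there are no other possibilities.  For arbitrary regions we have
realized the prefix problems with few witnesses, and a family of
restrictions of an $\NP$-complete problem.  In both settings, unless
$\PP = \NP$, there is no dichotomy and no effective classification.

One might hope to replace prefix problems by arbitrary languages in
$\NP$, but there is a good reason to stop where we have.  Suppose a
language $L$ has a many-one reduction to a tiling problem, which can in
turn be solved with an oracle for $L$.  Then tilings serve as witnesses
for $L$, and by placing one tile at a time as in
Section~\ref{sec:converse} we can find them with that oracle.  Bellare
and Goldwasser \cite{bellare} showed that, unless deterministic and
nondeterministic doubly exponential time coincide, some language in
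$\NP$ has no system of witnesses that can be found in this way.

Our results have two limitations.  For arbitrary regions the argument
of Section~\ref{sec:converse} still shows that every tiling problem is
equivalent to a prefix problem, but we do not know whether all prefix
problems occur.  Also, our sets of tiles are large and artificial, so a
dichotomy could still hold for natural families of shapes.

We leave the following questions:
\begin{enumerate}
\item Is there a set of polyominoes for which tiling arbitrary regions
is equivalent to Graph Isomorphism?
\item Can a single polyomino, with rotations, have a tiling problem of
intermediate complexity?  Does some bounded number of polyominoes
suffice for all the results above?
\item Does every finite set of rectangles have a tiling problem that is
in $\PP$ or $\NP$-complete?
\end{enumerate}

\end{document}
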